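# Conditional independence is finitely axiomatizable in its own language

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hannula and Kontinen finitely axiomatized the implication of conditional independence and inclusion atoms, using rules that introduce fresh variables. Their completeness proof passes through inclusion atoms of unbounded arity, even when the problem contains no inclusion atom. We give a finite complete system that never needs an inclusion atom wider than those in the problem. In particular, six rules axiomatize conditional independence by itself. We also obtain finite axiomatizations, each within its own language, of embedded multivalued dependencies and of functional dependencies with pure independence atoms. We show that implication for the last class is undecidable.

## 1. Introduction

### Atoms and rules

A *team* Ω is a possibly infinite set of *rows*, which assign arbitrary values to a fixed finite set of variables. Juxtaposition denotes union. We write $a[X]$ for the restriction of a row $a$ to $X$, and $a=_Xb$ for $a[X]=b[X]$.

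The *conditional independence (CI) atom* $Y\perp_XZ$ holds if for all rows $a=_Xb$ there is a row $c$ with $c=_{XY}a$ and $c=_{XZ}b$. It has three standard special cases:

- a *functional dependency* (FD) $X\to Y$ is $Y\perp_XY$;
- a *pure independence atom* (IA) $Y\perp Z$ is $Y\perp_\emptyset Z$;
- an *embedded multivalued dependency* (EMVD) has $X,Y,Z$ pairwise disjoint.

The *inclusion atom* $x_1\dots x_l\subseteq y_1\dots y_l$, of arity $l\ge1$, holds if every value of $\vec x$ is a value of $\vec y$. We write $\Sigma\models\varphi$ if every team satisfying Σ satisfies φ. Throughout, Σ is finite.

An *extension* of Ω is a team on more variables whose restriction to the old variables is Ω. Passing to an extension does not change the truth of atoms in the old variables.

A *rule* is a scheme $\Gamma\Rightarrow\exists\vec u\,\Delta$, where Γ and Δ are fixed finite lists of atoms built from letters. The letters $\vec u$ stand for distinct single *fresh* variables. The other letters stand for variables, finite sets or tuples that avoid the fresh variables. A rule therefore has a fixed number of premises and of fresh variables. A condition such as "$T$ contains $X$" only abbreviates writing $XT_0$ for $T$.

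A rule is *valid* if, in every instance, each team on the non-fresh variables that satisfies Γ has an extension satisfying Δ. For all rules in this paper, finite teams will have finite extensions.

A *derivation* of φ from Σ is a finite sequence of rule instances. Each premise belongs to Σ or is an earlier conclusion, and φ belongs to Σ or is a conclusion. The fresh variables of a step do not occur in Σ, in φ or in earlier steps.

Valid rules are sound. Given a team satisfying Σ, follow the derivation, adding constant columns for any missing non-fresh variables. At each step, join the team with the extension that validity provides. The result is an extension satisfying φ, so the original team satisfies φ.

### Previous results

Without fresh variables, EMVDs have no finite axiomatization (Parker and Parsaye-Ghomi [13], Sagiv and Walecka [15]). Herrmann [8] proved that *implication and finite implication of EMVDs are both undecidable*. The complete systems known to me either are infinite or leave the language of CI atoms.

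- Sadri and Ullman [14] and Beeri and Vardi [1] use tableau dependencies of unbounded size.
- Naumov and Nicholls [12] give an infinite, recursively enumerable family of axioms for EMVDs.
- Hannula and Kontinen [5] give a finite system for CI and inclusion atoms, with fresh variables as in Mitchell [11]. For a problem in $n$ variables, their completeness proof uses inclusion atoms of arity at least $n$, even if the problem has only CI atoms.
- Hannula [3] extends this method to all embedded dependencies, again through inclusion atoms. In [4, §7.3] he indicates a variant for EMVDs based on the copy lemma. That lemma also compares the projections on different tuples of columns.

Decidability of implication and of finite implication for FDs with IAs is listed as open in [7]. Finite axiomatizability of keys with IAs, without fresh variables, is asked in [6].

### New results

**Theorem 1.** There is one finite set of valid rules with the following property for every $k\ge0$. If $\Sigma\cup\{\varphi\}$ consists of CI atoms and inclusion atoms of arity at most $k$, then $\Sigma\models\varphi$ if and only if φ has a derivation from Σ in which every inclusion atom has arity at most $k$.

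For $k=0$, six rules containing only CI atoms suffice.

Dropping the bound on the derivation gives the finite axiomatizability theorem of [5].

**Theorem 2.** Each of the following classes has a finite complete set of valid rules that contain only atoms of that class:

- (a) EMVDs;
- (b) FDs and IAs.

**Theorem 3.**

- (a) Implication and finite implication for FDs and IAs are undecidable.
- (b) Implication for keys and IAs is undecidable.
- (c) In a finite complete system of valid rules within any class of Theorem 1 or 2, the number of auxiliary variables needed has no computable bound.

The main work is the case $k=0$ of Theorem 1. Herrmann's theorem is used only for Theorem 3.

## 2. Six rules for conditional independence

The chase [10] for $B\perp_AC$ starts from two rows that agree on $A$, and builds further rows from them. In [5], each such row is stored in new columns, and an inclusion atom says that it belongs to the team. We instead name it as "the row that agrees with the first row on $f_0$ and with the second on $f_1$". We then show that a fixed list of CI atoms can certify that two named rows agree on a given set.

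### 2.1 Blocks

Fix a finite set $T$ of variables and a subset $A$ of $T$. A *term* is a pair $f=(f_0,f_1)$ of finite sets of variables. An *$f$-mix* of a pair of rows $(a,b)$ is a row $m$ with $m=_{f_0}a$ and $m=_{f_1}b$. Put
$$\lambda=(T,\emptyset),\qquad \rho=(\emptyset,T).$$
Write $f{\downarrow}$ for the atom $f_0f_1\to T$. It implies that any two $f$-mixes of the same pair agree on $T$.

We use two semantic properties, which do not occur in the rules.

- $\mathrm{Br}(S;f,g,X)$: every pair $a=_Sb$ has an $f$-mix $m$ and a $g$-mix $n$ with $m=_Xn$.
- $\mathrm{Cov}(S)$: for every pair $a=_Ab$ there are rows $a'=_Ta$ and $b'=_Tb$ with $a'=_Sb'$. This is the same as $\mathrm{Br}(A;\lambda,\rho,S)$.

Both are unaffected by passing to an extension. Br persists when $S$ grows, and Cov persists when $S$ shrinks.

A *block* $f\sim_Xg$ with *witness* variables $z,w,p_0,p_1,q_0,q_1,y$ is the following list of eight CI atoms:
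$$p_0q_0\perp_z p_1q_1, \tag{1}$$
$$p_0p_1y\perp w,\qquad q_0q_1y\perp w, \tag{2}$$
$$p_iw\to f_i,\qquad q_iw\to g_i\quad(i=0,1),\qquad yw\to X. \tag{3}$$
Its *guard* is the set $zw$. The list $G(R)$ consists of a block $\lambda\sim_R\rho$ and one further atom on its guard:
$$zw\perp_AT. \tag{4}$$

**Lemma 4.** A block $f\sim_Xg$ implies $\mathrm{Br}(zw;f,g,X)$. The list $G(R)$ implies $\mathrm{Cov}(R)$.

*Proof.* Let $a=_{zw}b$. By (1) there is $c$ with $c=_{p_0q_0}a$ and $c=_{p_1q_1}b$. By (2) there are rows $m=_{p_0p_1y}c$ and $n=_{q_0q_1y}c$ that have the same $w$-value as $a$ and $b$. By (3), $m$ is an $f$-mix of $(a,b)$, $n$ is a $g$-mix, and $m=_Xn$.

Now assume $G(R)$ and let $a=_Ab$. By (4) there is $b_1$ with $b_1=_{zw}a$ and $b_1=_Tb$. Apply the first assertion to $(a,b_1)$. ∎

The next lemma is a partial converse.

**Lemma 5.**

- (a) A team satisfying $\mathrm{Cov}(S)$ and $\mathrm{Br}(S;f,g,X)$ has an extension, by seven fresh witnesses, that satisfies $f\sim_Xg$ and $\mathrm{Cov}(Szw)$.
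- (b) A team satisfying $\mathrm{Cov}(R)$ has an extension, by seven fresh witnesses, that satisfies $G(R)$.

*Proof.* We may assume that the team Ω is nonempty. Suppose it satisfies $\mathrm{Br}(S;f,g,X)$. Let $Q$ be the set of quadruples $\chi=(a,b,m,n)$ such that $a=_Sb$, $m$ is an $f$-mix of $(a,b)$, $n$ is a $g$-mix of $(a,b)$, and $m=_Xn$. It contains $\delta(a)=(a,a,a,a)$ for each row $a$. The *code* of χ is the assignment
$$z=a[S],\quad p_0=a[f_0],\quad q_0=a[g_0],\quad p_1=b[f_1],\quad q_1=b[g_1],\quad y=m[X].$$
Codes have two properties.

(i) The codes of χ and $\delta(m)$ agree on $p_0p_1y$. The codes of χ and $\delta(n)$ agree on $q_0q_1y$.

(ii) Suppose the codes of χ and $\chi'=(a',b',m',n')$ agree on $z$. Then $a=_Sb'$, so $Q$ contains a quadruple $\chi''$ beginning with $a,b'$. Its code agrees with that of χ on $zp_0q_0$, and with that of $\chi'$ on $zp_1q_1$.

*Part (a).* Fix a row $o$. Take the following rows:

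- each $a\in\Omega$, extended by $w=0$ and the code of $\delta(a)$;
- for each $\chi\in Q$, the row $o$ extended by $w=1$ and the code of χ.

Property (ii) gives (1). By (i), each value of $p_0p_1y$ and each value of $q_0q_1y$ occurs with both values of $w$. This gives (2).

The FDs (3) hold where $w=0$ because the witnesses copy the corresponding columns. They hold where $w=1$ because all old columns are constant there.

The rows with $w=0$ form a copy of Ω in which $z$ copies $S$. Hence $\mathrm{Cov}(Szw)$ holds.

*Part (b).* Use $Q$ and the codes for $\mathrm{Br}(A;\lambda,\rho,R)$. In a quadruple we now have $m=_Ta$ and $n=_Tb$. The part of its code on $zp_0q_0p_1q_1$ depends only on $a[T]$ and $b[T]$.

For each $A$-value in Ω, choose one $T$-value in Ω that extends it. Call a row *default* if its $T$-value is a chosen one. Default rows that agree on $A$ agree on $T$.

Call a triple $(\chi_1,\chi_2,\chi_3)\in Q^3$, with $\chi_i=(a_i,b_i,m_i,n_i)$, *admissible* if at least two of the $a_i$ and at least two of the $b_i$ are default. For each admissible triple and each $j$ such that $\chi_j=\delta(a_j)$, form a row as follows. Extend $a_j$ by $w=j$, and give each other witness the triple of its values in the three codes.

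Every old row is extended, since we can fill the other two positions with $\delta(d)$ for a default row $d$. We check the atoms.

*Atoms (3).* In a row with $w=j$, the $j$-th entry of each of $p_i,q_i,y$ is that row's value on the corresponding set.

*Atoms (2).* If $(\chi_i)_i$ is admissible, then so are $(\delta(m_i))_i$ and $(\delta(n_i))_i$. Each of these two triples yields a row for every $j$. Now use (i).

*Atom (1).* Take two rows that agree on $z$, coming from triples $(\chi_i)_i$ and $(\chi_i')_i$. Apply (ii) in each position. This gives an admissible triple $(\chi_i'')_i$ in which $\chi_i''$ begins with $a_i,b_i'$.

Any two 2-element subsets of $\{1,2,3\}$ meet, so for some $j$ both $a_j$ and $b_j'$ are default. They agree on $A$, and hence on $T$. Replacing $\chi_j''$ by $\delta(a_j)$ therefore preserves admissibility and the codes on $zp_0q_0p_1q_1$. The resulting triple, with $w=j$, gives the required row.

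*Atom (4).* Take a row coming from $(\chi_i)_i$ and $j$, and an old row $b=_Aa_j$. Put $\delta(b)$ in position $j$. In each other position $i$ put $\delta(d_i)$, where $d_i=_Aa_i$ is default. With $w=j$, this gives a row that extends $b$ and has the same $zw$-value as the first row. ∎

### 2.2 The rules

In the following rules, $T$ contains $A,B,C,X,Y,Z$.

| Rule | Premises | Conclusions |
|---|---|---|
| C1 | none | $T\to T,\quad \lambda\sim_A\rho$ |
| C2 | $f\sim_{XY}g$ | $g\sim_Xf,\quad g\sim_Tg$ |
| C3 | $f\sim_Xg,\quad g\sim_Xh,\quad g{\downarrow}$ | $f\sim_Xh$ |
| C4 | $f\sim_Xg,\quad f\sim_Yg,\quad f{\downarrow},\quad g{\downarrow}$ | $f\sim_{XY}g$ |
| C5 | $f\sim_Xg,\quad Y\perp_XZ$ | $h{\downarrow},\quad f\sim_{XY}h,\quad g\sim_{XZ}h$ |
| C6 | $\lambda\sim_{AB}h,\quad \rho\sim_{AC}h,\quad h{\downarrow}$ | $B\perp_AC$ |

Call the blocks in the table *displayed*. Three conventions complete the definition.

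1. C2–C6 have the additional premise $G(R)$, where $R$ contains the guards of the displayed premise blocks.
2. C1–C5 have the additional conclusion $G(R')$, where $R'$ is the union of $R$ and the guards of the displayed conclusion blocks. In C1, take $R=\emptyset$.
3. Each block has its own witness letters. The witnesses of all conclusion blocks, including those of $G(R')$, are fresh. In C5, $h_0$ and $h_1$ are also fresh single variables.

Written out, each rule has at most 27 premises and at most 23 fresh variables.

### 2.3 Validity

Suppose a team satisfies the premises of one of C2–C6. By Lemma 4 it satisfies $\mathrm{Cov}(R)$, and $\mathrm{Br}(R;\dots)$ for each displayed premise block.

For C1–C5, it suffices to find an extension and a set $S$ containing $R$ for which the following hold:

- $\mathrm{Cov}(S)$;
- $\mathrm{Br}(S;\dots)$ for each displayed conclusion block;
- the remaining conclusion in the table, if there is one.

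Indeed, Lemma 5(a) then supplies the displayed blocks one at a time, each time enlarging $S$ by the new guard. The final $S$ contains $R'$, so Lemma 5(b) supplies $G(R')$. Any auxiliary column not mentioned in the rule is then deleted.

**C1.** Take $S=A$, and use $a$ and $b$ themselves as the mixes of $(a,b)$.

**C2–C4.** Take $S=R$ and fix a pair $a=_Rb$. C2 is immediate. In C3, the two $g$-mixes supplied by the premises agree on $T$, so the $f$-mix and the $h$-mix agree on $X$. In C4, the two $f$-mixes agree on $T$, and so do the two $g$-mixes. The mixes that agree on $X$ therefore also agree on $Y$.

**C5.** For each pair $a=_Rb$, choose an $f$-mix $m_{ab}$ and a $g$-mix $n_{ab}$ that agree on $X$. Using $Y\perp_XZ$, choose a row $c_{ab}$ with
$$c_{ab}=_{XY}m_{ab},\qquad c_{ab}=_{XZ}n_{ab}.$$
When $a=b$, choose all three rows to be $a$.

Let $[a,b]$ be the row $c_{ab}$ extended by $h_0=a$, $h_1=b$ and an auxiliary column $r$. Put $r=0$ if $a=b$, and $r=(a,b)$ otherwise. These rows form an extension satisfying $h{\downarrow}$.

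Take $S=Rr$. The rows $[a,a]$ form a copy of the old team on which $r$ is constant, so $\mathrm{Cov}(S)$ holds.

Consider two rows that agree on $S$. If they are equal, that row serves as every required mix. Otherwise they are $[a,a]$ and $[b,b]$ with $a=_Rb$. Then $[a,b]$ is an $h$-mix. It agrees on $XY$ with the $f$-mix $[m_{ab},m_{ab}]$, and on $XZ$ with the $g$-mix $[n_{ab},n_{ab}]$.

**C6.** Let $a=_Ab$. By $\mathrm{Cov}(R)$, we may replace $a,b$ by rows with the same $T$-values and assume $a=_Rb$. The two blocks give $h$-mixes $n=_{AB}a$ and $n'=_{AC}b$. By $h{\downarrow}$ we have $n=_Tn'$, so $n$ is the required row. ∎

### 2.4 Completeness

Let Σ consist of CI atoms, and suppose $\Sigma\models B\perp_AC$. Let $T$ be the set of variables of the problem.

Apply C1 once. Then apply C2–C5 indefinitely, always with this $A$ and $T$ and with the most recently derived $G(R)$. The current $R$ contains the guards of all displayed blocks derived so far, so these blocks remain usable as premises. Use a queue to ensure that every applicable choice of a rule, earlier displayed blocks, subsets of $T$ and, for C5, an atom of Σ is eventually treated.

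Let $F$ consist of λ, ρ and the terms introduced by C5. The atom $f{\downarrow}$ is derived for every $f\in F$; for λ and ρ it is $T\to T$. Write $f\approx_Xg$ if some block $f\sim_Xg$ is a displayed conclusion.

Every term of $F$ occurs in such a block. By C2 and C3, each $\approx_X$ is therefore an equivalence relation on $F$, and $\approx_{XY}$ refines $\approx_X$. Each term other than λ is related to an earlier one, so $\approx_\emptyset$ has a single class. Together with C4, this gives
$$f\approx_Xg\iff f\approx_{\{x\}}g\ \text{ for all }x\in X.$$

For $f\in F$, define a row $\hat f$ on $T$ by letting $\hat f(x)$ be the $\approx_{\{x\}}$-class of $f$. Then $\hat f=_X\hat g$ if and only if $f\approx_Xg$.

By C5, the team $\{\hat f:f\in F\}$ satisfies Σ. Hence it satisfies $B\perp_AC$. Since $\hat\lambda=_A\hat\rho$, there is $h\in F$ with $\lambda\approx_{AB}h$ and $\rho\approx_{AC}h$. Both blocks appear after finitely many steps, and C6 then derives $B\perp_AC$.

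This proves Theorem 1 for $k=0$. ∎

## 3. Inclusion atoms without increasing their arity

The system of Theorem 1 consists of C1–C6 and the rules of this section.

### 3.1 The case $k=1$

We follow the treatment of unary inclusions by Cosmadakis, Kanellakis and Vardi [2]. Add the three evidently valid rules
$$\Rightarrow x\subseteq x;\qquad x\subseteq y,\ y\subseteq z\Rightarrow x\subseteq z;\qquad x\subseteq y,\ \emptyset\to y\Rightarrow \emptyset\to x,\ y\subseteq x.$$

Let $T$ be the set of variables of the problem. Let Δ be the set of atoms over $T$ derivable from Σ by these rules and C1–C6. It suffices to construct a team whose CI atoms and unary inclusion atoms are exactly Δ: this team satisfies Σ, so $\Sigma\models\varphi$ forces $\varphi\in\Delta$.

By Section 2, the CI part $\Delta_0$ of Δ is closed under implication. For each CI atom over $T$ outside $\Delta_0$, choose a countable team that satisfies $\Delta_0$ and violates that atom. Take the direct product of countably infinitely many copies of each chosen team; an empty product is a single row.

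A CI atom holds in a product of nonempty teams if and only if it holds in every factor. So the CI atoms of the product are exactly $\Delta_0$. Column $x$ has one value if $\emptyset\to x$ is in Δ, and $2^{\aleph_0}$ values otherwise. Call $x$ *constant* in the first case.

Write $x\le y$ if $x\subseteq y$ is in Δ. This is a preorder. Every variable below a constant variable is constant and equivalent to it. Choose pairwise disjoint sets $D_{[x]}$ for the equivalence classes, of size 1 for constant classes and $2^{\aleph_0}$ for the others.

The set $\bigcup_{y\le x}D_{[y]}$ has as many elements as column $x$ has values. Rename the values of that column bijectively onto this set. The CI atoms are unchanged, and now $x\subseteq y$ holds exactly when $x\le y$. ∎

### 3.2 The case $k\ge2$

We follow the plan of [5], but store each row of the chase in a single variable. Rules I0 and I9 are variants of Mitchell's attribute introduction and collection rules [11]. The first rule is

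$$\text{I0:}\qquad \vec x\,x'x''\subseteq\vec y\,y'y''\ \Rightarrow\ \exists p,q\ \big(\vec xp\subseteq\vec yq,\ \ px'\subseteq qy',\ \ px''\subseteq qy'',\ \ q\to y'y''\big).$$

It is valid: let $p$ hold the pair of values of $x',x''$, and $q$ the pair of values of $y',y''$.

Its conclusions also imply its premise. For a given row, the three rows supplied by the inclusions agree on $q$, and hence on $y'y''$. The first of them therefore witnesses the premise.

Repeated use of I0 thus derives a set $\Sigma'$ that implies Σ and whose inclusion atoms have arity at most 2. Let $T$ be the set of variables of $\Sigma'\cup\{\varphi\}$.

Suppose $t\to T$ holds, and call $s$ a *pointer* if $s\subseteq t$ holds. For a row $a$, put $a^s=b[T]$, where $b$ is any row with $b(t)=a(s)$. This is well defined, and $a^t=a[T]$. For variables $x,y$ and a set $X$ within $T$, define two lists with witnesses $c,n$:
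$$s.x\doteq s'.y:\qquad sc\subseteq tx,\quad s'c\subseteq ty;$$
$$s\simeq_Xs':\qquad sc\subseteq tn,\quad s'c\subseteq tn,\quad n\to X.$$

Each list implies that $s$ and $s'$ are pointers. The first implies $a^s(x)=a^{s'}(y)$ for all rows $a$. The second implies $a^s=_Xa^{s'}$ for all rows $a$.

Conversely, if these equalities hold for pointers $s,s'$, we can satisfy the lists by adding columns. For the first, put $c=a^s(x)$ in row $a$. For the second, put $n=a[X]$ and $c=a^s[X]$.

In the following rules, all sets and all variables named $x,y,z$ (with or without subscripts) lie within $T$. Rules I2–I10 have the additional premise $t\to T$. Witnesses in conclusions are fresh.

| Rule | Premises | Conclusions |
|---|---|---|
| I1 | none | $\exists t,t'$: $\ t\to T,\ t\subseteq t,\ t'\subseteq t,\ t\subseteq t',\ t\simeq_At',\ T\perp_At'$ |
| I2 | $s\subseteq t,\ s'\subseteq t$ | $s\simeq_\emptyset s',\ s\simeq_Ts$ |
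| I3 | $s.x\doteq s'.y,\ s'.y\doteq s''.z$ | $s.x\doteq s''.z$ |
| I4 | $s\simeq_Xs',\ s.x\doteq s'.x$ | $s\simeq_{Xx}s'$ |
| I5 | $s\simeq_{Xx}s'$ | $s.x\doteq s'.x$ |
| I6 | $s\simeq_Xs',\ Y\perp_XZ$ | $\exists s''$: $\ s''\subseteq t,\ s\simeq_{XY}s'',\ s'\simeq_{XZ}s''$ |
| I7 ($l=1,2$) | $s\subseteq t,\ x_1\dots x_l\subseteq y_1\dots y_l$ | $\exists s'$: $\ s'\subseteq t,\ s.x_i\doteq s'.y_i\ (i\le l)$ |
| I8 | $t\subseteq t',\ t\simeq_At',\ T\perp_At',\ t\simeq_{AB}s,\ t'\simeq_{AC}s$ | $B\perp_AC$ |
| I9 | $s\vec u\subseteq t\vec v,\ t.x\doteq s.y$ | $s\vec ux\subseteq t\vec vy$ |
| I10 | $s\vec u\subseteq t\vec v,\ t.x\doteq s.y$ | $\vec ux\subseteq\vec vy$ |

*Validity.* For I1, extend each row $a$ by $t=a[T]$ and $t'=b[T]$, once for every $b=_Aa$. Rules I2–I5 follow from the meanings of the two lists. For I6 and I7, in each row $a$ apply the given dependency to $a^s,a^{s'}$ or to $a^s$, respectively. Give the new pointer the $t$-value of a resulting row.

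For I8, let $a=_Ab$. Some row $e$ has $e(t')=b(t)$, and $t\simeq_At'$ gives $e=_Ab$. By $T\perp_At'$, some row $d$ has $d^t=a[T]$ and $d^{t'}=b[T]$. Then $d^s$ is the restriction of a row that agrees with $a$ on $AB$ and with $b$ on $AC$.

For I9 and I10, given $a$, choose $b$ with $b(t\vec v)=a(s\vec u)$. Then $b(y)=a^s(y)=a(x)$.

*Completeness.* Apply I1, with $A$ the conditioning set of φ if φ is a CI atom, and $A=\emptyset$ otherwise. Then apply I2–I7 to the introduced pointers and to $\Sigma'$, using a queue as before.

Consider the relation "$s.x\doteq s'.y$ is derived" on pairs $(s,x)$. It is reflexive by I2 and I5, symmetric by its form, and transitive by I3. Let $\hat s(x)$ be the class of $(s,x)$. By I2, I4 and I5, we have $\hat s=_X\hat s'$ if and only if $s\simeq_Xs'$ is derived. By I6 and I7, the team of all rows $\hat s$ satisfies $\Sigma'$, and hence φ.

If φ is a CI atom, apply it to $\hat t$ and $\hat t'$, and finish with I8.

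If φ is $x_1\dots x_l\subseteq y_1\dots y_l$, apply it to $\hat t$. This gives a pointer $s$ for which $t.x_i\doteq s.y_i$ is derived for every $i$. Starting from $s\subseteq t$, apply I9 $l-1$ times and I10 once. These steps use arity at most $\max(2,l)\le k$.

This completes the proof of Theorem 1. ∎

## 4. EMVDs alone

Rules C1–C6 use FDs, which are not EMVDs. We remove them by keeping three copies of each variable. Simulating FDs by EMVDs on duplicated attributes is an idea of Beeri and Vardi, also used in [8]. Here the simulation must survive the introduction of fresh variables.

A *triple* $P$ consists of pairwise disjoint subsets $P^1,P^2,P^3$ of a set $V$. Let $\mathrm{Tw}_V(P)$ be the list of six EMVDs
$$P^i\perp_{P^j}V\setminus P^iP^j\qquad(i\ne j).$$
For a team on $V$, they say that whenever $a=_{P^j}b$, overwriting $a[P^i]$ by $b[P^i]$ gives a row of the team.

Let $\equiv_P$ be the equivalence relation on rows generated by $=_{P^1}$, $=_{P^2}$ and $=_{P^3}$. Suppose a team Ω on $V$ satisfies $\mathrm{Tw}_V(P)$ for each $P$ in a family of mutually disjoint triples. Define a team $\bar\Omega=\{\bar a:a\in\Omega\}$ with one column for each triple, where $\bar a(P)$ is the $\equiv_P$-class of $a$. For a set $X$ of these columns, put $X^i=\bigcup_{P\in X}P^i$.

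**Lemma 6.** The team $\bar\Omega$ satisfies $Y\perp_XZ$ if and only if Ω satisfies the EMVD $Y^2\perp_{X^1}Z^3$. If $X,Y,Z$ are pairwise disjoint, this is also equivalent to Ω satisfying $Y^1\perp_{X^1}Z^1$.

*Proof.* We first show that if $a\equiv_Pb$, then in any row with $P^i$-value $a[P^i]$, overwriting this value by $b[P^i]$ gives a row. This property of $(a,b)$ is transitive, so we may assume $a=_{P^j}b$ for some $j$. The case $j=i$ is trivial.

For $j\neq i$, let $l$ be the third index and let $c=_{P^i}a$. Make three changes to $c$:

1. Overwrite $P^j$ by $a[P^j]$, using agreement with $a$ on $P^i$.
2. Overwrite $P^i$ by $b[P^i]$, using agreement with $b$ on $P^j$.
3. Restore $P^j$, using agreement with the original $c$ on $P^l$.

This gives the required row. It has the same image in $\bar\Omega$ as $c$, since only $P^i$ has changed.

Suppose $\bar\Omega$ satisfies $Y\perp_XZ$, and let $a=_{X^1}b$. Then $\bar a=_X\bar b$, so some $c$ has $\bar c=_{XY}\bar a$ and $\bar c=_{XZ}\bar b$. Overwriting its $X^1Y^2$-values from $a$ and its $Z^3$-values from $b$ gives a witness for the EMVD.

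Conversely, suppose the EMVD holds, and let $\bar a=_X\bar b$. Overwrite $b[X^1]$ by $a[X^1]$, apply the EMVD, and take the image of the resulting row.

For disjoint $X,Y,Z$, the same argument works with all superscripts equal to 1. ∎

Call $Y^2\perp_{X^1}Z^3$ the *translation* of $Y\perp_XZ$. In the following rules, set differences are abbreviations: one writes the rule with a letter for each cell of the Venn diagram, and instantiates the letters by disjoint sets.

**E1.** From $U\perp_KV\setminus K$ and $L\perp_MV\setminus LM$, infer $L\perp_MU(V\setminus LM)$. Here $V$ contains $K,L,M$ and is disjoint from $U$, and $L$ is disjoint from $KM$.

To see validity, let $a=_Mb$. The second premise gives $c$ with $c=_{LM}a$ and $c=_{V\setminus L}b$. Since $c=_Kb$, the first premise gives a row that agrees with $c$ on $V$ and with $b$ on $U$.

**E2.** Infer $\mathrm{Tw}_V(\emptyset,\emptyset,\emptyset)$. From $\mathrm{Tw}_V$ of two disjoint triples, infer $\mathrm{Tw}_V$ of their componentwise union. The second rule is valid by overwriting twice.

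**E3.** For $x\in V$, introduce fresh $x^2,x^3$ with $\mathrm{Tw}_{Vx^2x^3}(x,x^2,x^3)$ and $x^2x^3\perp_xV\setminus x$. This is valid by copying column $x$.

**E4.** Given $\mathrm{Tw}_V$ of three disjoint triples $X,Y,Z$, infer either of $Y^1\perp_{X^1}Z^1$ and $Y^2\perp_{X^1}Z^3$ from the other. This is valid by Lemma 6.

**E5.** For each of C1–C6, form a rule as follows. Express its non-fresh letters as unions of their Venn cells $P_1,\dots,P_m$, counting the outer cell as well. Replace each cell by a triple of letters, and put $V^i=\bigcup_sP_s^i$ and $V=V^1V^2V^3$. Replace each fresh letter $u$ by a triple $u^1,u^2,u^3$ of fresh letters, and let $U$ be the set of all of these.

- The premises are the translated premises and all $\mathrm{Tw}_V(P_s)$.
- The conclusions are the translated conclusions, all $\mathrm{Tw}_{VU}(u)$, and $U\perp_{V^i}V\setminus V^i$ for $i=1,2,3$.

To see validity, let Ω on $V$ satisfy the premises. By Lemma 6, $\bar\Omega$ satisfies the premises of the original rule. So it has an extension Θ satisfying the original conclusions. Extend each $a\in\Omega$ by $u^1=u^2=u^3=e(u)$ for all fresh $u$, once for every $e\in\Theta$ that extends $\bar a$.

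Since $a[V^i]$ determines $\bar a$, the new team satisfies $U\perp_{V^i}V\setminus V^i$. It satisfies $\mathrm{Tw}_{VU}(u)$ because the three columns are equal, and $\mathrm{Tw}_{VU}(P_s)$ by E1. Its quotient is Θ, up to renaming values. Lemma 6 now gives the translated conclusions.

*Proof of Theorem 2(a).* Suppose $\Sigma\models\varphi$, where all atoms are EMVDs, and take a derivation by C1–C6. We simulate it while maintaining $\mathrm{Tw}_V(x^1,x^2,x^3)$ for each of its variables $x$ treated so far. Here $V$ is the set of all variables currently in the simulation.

First apply E3 to each variable $x$ of the problem, putting $x^1=x$. After each application, E1 with $K=\{x\}$ updates the earlier Tw lists to the enlarged $V$. Next, E2 and E4 give the translations of the atoms of Σ.

Simulate each step by E5, obtaining its Tw premises from E2. Afterwards, update each old atom $x^i\perp_{x^j}V\setminus x^ix^j$ by E1, with $K=V^j$.

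This derives the translation of φ. Finally, E2 and E4 give φ. ∎

## 5. Functional dependencies and pure independence

The next lemma is the relational form of a description of probabilistic conditional independence through the functional representation lemma; see Li [9].

**Lemma 7.** A team satisfies $Y\perp_XZ$ if and only if some extension by a fresh variable $u$ satisfies
$$u\perp XZ,\qquad uX\to Y. \tag{5}$$
For a finite team, the extension can be taken finite.

*Proof.* Assume (5), and let $a=_Xb$. Choose $c$ with $c=_ua$ and $c=_{XZ}b$. Then $c=_{uX}a$, so $c=_Ya$.

Conversely, consider the functions σ that assign to each $X$-value of the team an $XY$-value of the team extending it. Extend each row $a$ by $u=\sigma$, once for every σ with $\sigma(a[X])=a[XY]$. For any team, this extension satisfies
$$u\perp X,\qquad uX\to Y,\qquad u\perp_{XY}Z. \tag{6}$$
The first two atoms are immediate. The third holds because the set of functions attached to $a$ depends only on $a[XY]$.

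It remains to show that (6) and $Y\perp_XZ$ imply $u\perp XZ$. Given rows $a,b$, choose successively rows $c,d,e$ with
$$c=_ua,\ \ c=_Xb;\qquad d=_{XY}c,\ \ d=_{XZ}b;\qquad e=_uc,\ \ e=_{XYZ}d.$$
Then $e=_ua$ and $e=_{XZ}b$. ∎

*Proof of Theorem 2(b).* In C1–C6, replace every atom by its pair (5), using a separate letter $u$ for each atom. This letter is non-fresh in a premise and fresh in a conclusion. Add four rules that pass from an FD or an IA to its pair (5), with $u$ fresh, and back.

These rules contain only FDs and IAs, and they are valid by Lemma 7. Given a derivation by C1–C6, translate the atoms of Σ, follow the derivation step by step, and translate its conclusion back. ∎

*Proof of Theorem 3.* (a) Take an EMVD problem with premises Σ and conclusion $Y\perp_XZ$, and a fresh variable $u$. We claim that
$$\Sigma\models Y\perp_XZ\iff\Sigma\cup(6)\models u\perp XZ,$$
and that the same holds over finite teams.

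The forward direction is the last paragraph of the proof of Lemma 7. For the converse, extend a team satisfying Σ to one satisfying (6). The extension then satisfies (5), so the team satisfies $Y\perp_XZ$.

Now replace each premise on the right by its pair (5), with a separate fresh variable. By Lemma 7, this preserves both implication and finite implication. The resulting problem has only FDs and IAs, and its conclusion is an IA. Herrmann's theorem gives undecidability.

(b) A *key* is a set of variables on which distinct rows differ. In the problem from (a), replace each FD $X_i\to Y_i$ by the IA $u_i\perp X_iY_i$ and the key $X_iu_i$, with $u_i$ fresh. These imply the FD by Lemma 7. So a counterexample to the new problem restricts to a counterexample to the old one.

Conversely, let Ω be a counterexample to the old problem, and let $\kappa\ge|\Omega|$ be infinite. For each $i$, partition $\Omega\times\kappa$ by the $X_i$-value of the first coordinate. Every class has size κ, so we can choose $u_i:\Omega\times\kappa\to\kappa$ that is bijective on each class. For each $(a,\alpha)\in\Omega\times\kappa$, extend $a$ by the values $u_i(a,\alpha)$.

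The $X_iu_i$-value determines $(a,\alpha)$, so $X_iu_i$ is a key. Also $u_i\perp X_i$ holds, and with $X_i\to Y_i$ this gives $u_i\perp X_iY_i$. The extension is thus a counterexample to the new problem.

(c) In each of these classes, a finite system has only finitely many rule instances over a given finite set of variables, and no instance needs to be used twice. A computable bound on the auxiliary variables would therefore make implication decidable. This contradicts (a) or Herrmann's theorem. ∎

The argument for (c), combined with (b), shows that keys and IAs have no finite axiomatization without fresh variables. This answers the question in [6].

Finally, Theorems 1 and 2 have no analogue for finite implication. For each class considered, finite implication is undecidable and has a recursively enumerable complement, so it is not recursively enumerable.

## References

1. C. Beeri, M. Y. Vardi. Formal systems for tuple and equality generating dependencies. *SIAM J. Comput.* 13 (1984).
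2. S. S. Cosmadakis, P. C. Kanellakis, M. Y. Vardi. Polynomial-time implication problems for unary inclusion dependencies. *J. ACM* 37 (1990).
3. M. Hannula. Reasoning about embedded dependencies using inclusion dependencies. arXiv:1507.00655.
4. M. Hannula. Conditional independence on semiring relations. arXiv:2310.01910.
5. M. Hannula, J. Kontinen. A finite axiomatization of conditional independence and inclusion dependencies. *Inform. and Comput.* 249 (2016); arXiv:1309.4927.
6. M. Hannula, J. Kontinen, S. Link. On independence atoms and keys. arXiv:1404.4468.
7. M. Hannula, J. Kontinen, S. Link. On the interaction of functional and inclusion dependencies with independence atoms. arXiv:2101.02466.
8. C. Herrmann. On the undecidability of implications between embedded multivalued database dependencies. *Inform. and Comput.* 122 (1995); corrigendum, 204 (2006).
9. C. T. Li. First-order theory of probabilistic independence and single-letter characterizations of capacity regions. arXiv:2108.07324.
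10. D. Maier, A. O. Mendelzon, Y. Sagiv. Testing implications of data dependencies. *ACM Trans. Database Syst.* 4 (1979).
11. J. C. Mitchell. The implication problem for functional and inclusion dependencies. *Inform. and Control* 56 (1983).
12. P. Naumov, B. Nicholls. R.E. axiomatization of conditional independence. arXiv:1310.6430.
13. D. S. Parker, K. Parsaye-Ghomi. Inferences involving embedded multivalued dependencies and transitive dependencies. *SIGMOD* 1980.
14. F. Sadri, J. D. Ullman. Template dependencies: a large class of dependencies in relational databases and its complete axiomatization. *J. ACM* 29 (1982).
15. Y. Sagiv, S. F. Walecka. Subset dependencies and a completeness result for a subclass of embedded multivalued dependencies. *J. ACM* 29 (1982).
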